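\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Siegel's lemma with splitting conditions]{Siegel's lemma over the totally real and the totally $p$-adic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G50, 11H06, 11R04}

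\begin{abstract}
An algebraic extension of $\bQ$ is a Siegel field if Siegel's lemma holds over it with constants depending only on the field and the dimension. We prove that the field of totally real numbers and the fields of totally $p$-adic numbers are Siegel fields. This follows from a Siegel lemma over an arbitrary number field in which the solutions are required to split completely at prescribed places and in which the discriminant does not appear. In each dimension we also determine the order of magnitude of the best constant as a function of the prescribed places.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Aim of the paper}
Siegel's lemma provides solutions of small height to a system of linear equations. Over a number field the bound of Bombieri and Vaaler \cite{BV} involves the discriminant, and Roy and Thunder showed that this cannot be avoided \cite{RT1}. The discriminant disappears if solutions in $\Qb$ are allowed. This is the {\it absolute Siegel lemma} of Roy and Thunder \cite{RT2}, which also follows from Zhang's theorem on successive minima \cite{Zhang}.

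Gaudron and R\'emond \cite{GR} took up the problem of deciding which subfields of $\Qb$ admit a Siegel lemma, and called these {\it Siegel fields}. Besides number fields and $\Qb$, their examples include fields of bounded root discriminant, such as Hilbert class field towers. They also proved that an infinite extension of $\bQ$ with the Northcott property is never a Siegel field.

These results do not apply to the field of totally real numbers or to the fields of totally $p$-adic numbers. Those fields have unbounded root discriminant, and they contain infinitely many elements of bounded height \cite{Rob,BZ}. As far as we know, it has remained undecided whether they are Siegel fields. The aim of this paper is to prove that they are.

The proof combines two known techniques. As in \cite{RT2}, vectors in a plane are obtained as linear factors of a binary form of large degree $D$, so that the contribution of the discriminant is divided by $D$. As in the Fekete--Szeg\H{o} theorems with splitting conditions of Robinson \cite{Rob} and Rumely \cite{Rum}, the factors are forced into a local field by making the form close to one whose zeros are well spread out. For this it is not enough to have one small form. One needs a bound on the covering radius of the lattice of all forms, with an exponential growth rate that does not involve the ground field. We obtain it from a small basis over $\Qb$ by taking traces.

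\subsection{Organization of the paper}
In Section 2 we give the definitions, state the results, and deduce their corollaries. Section 3 contains the proofs. The Appendix recalls the proof of the one case of the absolute Siegel lemma that we use. Apart from standard adelic geometry of numbers, the proofs are self-contained.

\subsection{Main results}
We prove:

1) A Siegel lemma with splitting conditions that is uniform in the ground field; cf. Theorem \ref{main}. It implies that the totally real numbers and the totally $p$-adic numbers form Siegel fields; cf. Corollaries \ref{fields} and \ref{systems}.

2) A lower bound showing that, in each dimension, our constant has the right order of magnitude in terms of the splitting conditions; cf. Theorem \ref{lower}.

3) The existence of Siegel fields of infinite degree defined by infinitely many splitting conditions; cf. Theorem \ref{infinite}.

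\subsection{General conventions and notation}
Number fields are subfields of a fixed $\Qb$. For a place $v$ of a number field $F$, the absolute value $|\ |_v$ extends a standard absolute value of $\bQ$, and $\bC_v$ is a completed algebraic closure of $F_v$. We set
$$n_v=[F_v:\bQ_v]/[F:\bQ],$$
so the $n_v$ above a given place of $\bQ$ add up to $1$. For $v$ finite, $\cO_v$ is the valuation ring of $F_v$, $\pi_v$ is a uniformizer, and $q_v$ is the size of the residue field. All heights are logarithmic.

\section{Siegel fields}

\subsection{Adelic spaces}
The following objects are the {\it rigid adelic spaces} of \cite{GR}.

\begin{definition}
An {\it adelic space} over a number field $F$ is a finite dimensional $F$-vector space $E$ together with a basis of $E_v=E\otimes_F F_v$ for each place $v$, called the {\it frame} at $v$. For almost all $v$ the frame is required to be one and the same basis of $E$.
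\end{definition}

We equip $E\otimes \bC_v$ with the norm $\|\ \|_v$ given, in the coordinates of the frame, by the Euclidean norm if $v$ is archimedean and by the maximum norm if $v$ is finite. Only these norms matter, so a frame may be replaced by any orthonormal basis of $E_v$. For a finite extension $F'/F$ the same frames make $E\otimes F'$ an adelic space over $F'$. For $0\neq x\in E\otimes F'$, and for a basis $b_1,\dots,b_n$ of $E$, set
$$h_E(x)=\sum_w n_w\log\|x\|_w,\qquad h(E)=\sum_v n_v\log|{\det}_v(b_1,\dots,b_n)|_v.$$
Here $w$ runs through the places of $F'$, and $\det_v$ is taken in the frame at $v$.

The number $h(E)$ is independent of the basis and is unchanged by extension of scalars. The number $h_E(x)$ depends only on the line $\Qb x$, and it is invariant under $\operatorname{Gal}(\Qb/F)$. The function $h_E$ differs from a Weil height by a bounded amount, so it is bounded below. A subspace $V\subset E$ and the quotient $E/V$ are adelic spaces for the induced and quotient norms, and
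$$h(E)=h(V)+h(E/V).$$

For a field $F\subset K\subset\Qb$ and $1\leq i\leq \dim E$, let $\lambda_i(E,K)$ be the infimum of the real numbers $t$ such that $E\otimes K$ contains $i$ linearly independent vectors of height at most $t$.

\begin{definition}
For a subfield $K\subset \Qb$ set
$$c(n,K)=\sup_E\Big\{\sum_{i=1}^n\lambda_i(E,K)-h(E)\Big\},$$
where $E$ runs through the $n$-dimensional adelic spaces over the number fields contained in $K$. We call $K$ a {\it Siegel field} if $c(n,K)<\infty$ for all $n$.
\end{definition}

For instance, $c(n,\Qb)=\frac n2(\frac12+\dots+\frac1n)$ by \cite{GR}.

\subsection{Splitting conditions}
Let $\Sigma$ be a finite set of places of $F$, each real or finite. Let $F^\Sigma$ be the compositum of all finite extensions of $F$ in which every place of $\Sigma$ splits completely. Thus $\bQ^{\{\infty\}}$ is the field of totally real numbers and $\bQ^{\{p\}}$ is the field of totally $p$-adic numbers. By weak approximation, $F^\Sigma$ contains infinitely many quadratic extensions of $F$. Set
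$$
\kappa_v=\begin{cases}
\log 2 & \text{if $v\in\Sigma$ is real},\\
\frac12 & \text{if $v\notin\Sigma$ is archimedean},\\
\frac{q_v}{q_v^2-1}\log|\pi_v|_v^{-1} & \text{if $v\in\Sigma$ is finite},\\
0 & \text{if $v\notin\Sigma$ is finite},
\end{cases}
\qquad\quad \kappa(\Sigma)=\sum_v n_v\kappa_v .
$$
The last sum is over all places of $F$, so $\kappa(\Sigma)\geq\frac12$. For a finite set $S$ of places of $\bQ$ we have
$$\kappa(S)=\kappa_\infty+\sum_{p\in S,\ p\neq\infty}\frac{p\log p}{p^2-1}.$$

\begin{remark}\label{enlarge}
Let $F\subset F'\subset F^\Sigma$ be a number field and let $\Sigma'$ be the set of its places above $\Sigma$. Then $(F')^{\Sigma'}=F^\Sigma$ and $\kappa(\Sigma')=\kappa(\Sigma)$. So we are always free to enlarge $F$ inside $F^\Sigma$.
\end{remark}

Here is our main result.

\begin{theorem}\label{main}
For every number field $F$, every $\Sigma$ as above, and every $n$-dimensional adelic space $E$ over $F$,
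$$\sum_{i=1}^n\lambda_i(E,F^\Sigma)\leq h(E)+n(n-1)\Big(\kappa(\Sigma)+\frac14\Big).$$
Consequently $F^\Sigma$ is a Siegel field, with $c(n,F^\Sigma)\leq n(n-1)(\kappa(\Sigma)+\frac14)$.
\end{theorem}

The theorem rests on the following comparison in dimension $2$.

\begin{proposition}\label{plane}
If $\dim E=2$, then $\lambda_2(E,F^\Sigma)\leq\lambda_2(E,\Qb)+\kappa(\Sigma)$.
\end{proposition}

Since Theorem \ref{main} is uniform in $F$, it also covers more general local conditions.

\begin{corollary}\label{fields}
Let $S$ be a finite set of places of $\bQ$. For $v\in S$ let $L_v/\bQ_v$ be a Galois extension, finite or infinite. Let $K$ be the field of algebraic numbers whose minimal polynomial splits in $L_v$ for every $v\in S$. Then $K$ is a Siegel field and
$$c(n,K)\leq n(n-1)\Big(\kappa(S)+\frac14\Big).$$
In particular the totally real numbers and the totally $p$-adic numbers form Siegel fields.
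\end{corollary}

\begin{proof}
Let $F\subset K$ be a number field, and let $\Sigma$ be the set of its real and finite places above $S$. Finite subextensions of $F^\Sigma/F$ have the same completions above $S$ as $F$, so $F^\Sigma\subset K$. Moreover $\kappa(\Sigma)\leq\kappa(S)$, because $\frac12<\log 2$, the function $q/(q^2-1)$ is decreasing, and $|\pi_v|_v^{-1}\leq p$ for $v\mid p$. Now apply Theorem \ref{main}.
\end{proof}

For the classical formulation, give $K^N$ its standard frames. For an $M\times N$ matrix $A$ of rank $M<N$, let $h(A)$ be the height of its vector of maximal minors, with Euclidean norms at infinity. By the duality formula $h(\ker A)=h(A)$ (see \cite{BG}, Section 2.8) we get:

\begin{corollary}\label{systems}
Let $K$ be as in Corollary \ref{fields}, let $A$ have entries in $K$, and set $n=N-M$. For every $\epsilon>0$ the system $Ax=0$ has a basis of solutions $x_1,\dots,x_n\in K^N$ with
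$$h(x_1)+\dots+h(x_n)\leq h(A)+n(n-1)\Big(\kappa(S)+\frac14\Big)+\epsilon.$$
\end{corollary}

\subsection{Size of the constants}

\begin{theorem}\label{lower}
For all $F$, $\Sigma$ and $n$ we have $c(n,F^\Sigma)\geq\lfloor n/2\rfloor\,\kappa(\Sigma)$.
\end{theorem}

So for fixed $n\geq2$ the ratio $c(n,F^\Sigma)/\kappa(\Sigma)$ lies between two positive constants independent of $F$ and $\Sigma$. In dimension $2$,
$$\kappa(\Sigma)\leq c(2,F^\Sigma)\leq 2\kappa(\Sigma)+\tfrac12.$$
For $\Sigma=\emptyset$ the lower bound is the exact value $c(2,\Qb)=\frac12$. Any nonempty $\Sigma$ makes the constant strictly larger.

\begin{remark}
Our upper bound is quadratic in $n$, as is the bound over $\Qb$ in \cite{RT2}. We do not determine the true growth in $n$; over $\Qb$ it is of order $n\log n$.
\end{remark}

\subsection{Infinitely many splitting conditions}
The field $\bQ^S$ makes sense for infinite $S$. If $\sum_{p\in S}(\log p)/p$ diverges, then $\bQ^S$ has the Northcott property \cite{BZ}. By \cite{GR} it is then a Siegel field only if it is a number field. For sparse sets the opposite behavior occurs.

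\begin{theorem}\label{infinite}
Let $S_0$ be a finite set of places of $\bQ$ and let $\epsilon>0$. There is an infinite set $S\supset S_0$ such that $\bQ^S$ has infinite degree and, for all $n$,
$$c(n,\bQ^S)\leq n(n-1)\Big(\kappa(S_0)+\frac14+\epsilon\Big).$$
\end{theorem}

\section{Proofs of the main results}

\subsection{Binary forms: the local situation}
Let $E$ be a $2$-dimensional adelic space over $F$ and let $e_1,e_2$ be its frame at $v$. We view $f\in\Sym^D(E\otimes\bC_v)$ as a form of degree $D$ in $u=(u_1,u_2)$ by substituting $u_i$ for $e_i$, and we set
$$\|f\|_v=\sup\{|f(u)|_v\ ;\ u\in\bC_v^2,\ \|u\|_v\leq1\}.$$
This norm is submultiplicative and agrees with the given norm when $D=1$. For $v$ finite it is the maximum of the absolute values of the coefficients. If $f=x_1\cdots x_D$ with $x_i\in E\otimes\bC_v$, set
$$M_v(f)=\|x_1\|_v\cdots\|x_D\|_v.$$
This does not depend on the factorization. We have
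\begin{equation}\label{mahler}
M_v(f)=\|f\|_v\ \ (v\text{ finite}),\qquad M_v(f)\leq e^{D/2}\|f\|_v\ \ (v\text{ archimedean}).
\end{equation}
The first assertion is Gauss's lemma. The second holds because the mean of $\log|x(u)|$ over the unit sphere of $\bC^2$ is $\log\|x\|-\frac12$.

If $0\neq f\in\Sym^DE$ factors as $x_1\cdots x_D$ over $\Qb$, then by definition
\begin{equation}\label{sumheights}
\sum_{i=1}^D h_E(x_i)=\sum_v n_v\log M_v(f).
\end{equation}

\begin{lemma}\label{local}
Let $v\in\Sigma$ and $D\geq2$. There is $t_v\in\Sym^DE_v$ such that every $f\in\Sym^DE_v$ with $\|f-t_v\|_v\leq1$ has the following properties:

1) $f$ is a product of $D$ pairwise non-proportional vectors of $E_v$;

2) $\log M_v(f)\leq\kappa_vD+O(\log D)$, with implied constant depending only on $F_v$.
\end{lemma}

\begin{proof}
Assume first that $v$ is real. Take $t_v=(e_1+\sqrt{-1}\,e_2)^D+(e_1-\sqrt{-1}\,e_2)^D$, so that
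$$t_v(\cos\theta,\sin\theta)=2\cos D\theta.$$
Then $f$ alternates in sign at the angles $\theta=j\pi/D$, $0\leq j\leq D$. So it has $D$ distinct zeros in $\bP^1(\bR)$, which gives 1). For real $x$ the mean of $\log|x(u)|$ over the real unit circle is $\log\|x\|-\log2$. Since $|f|\leq3$ on that circle, $M_v(f)\leq3\cdot2^D$, which gives 2).

Assume now that $v$ is finite, and drop the index $v$ from $\cO_v,\pi_v,q_v$. For $j\geq1$ the set $\bP^1(\cO/\pi^j)$ has $N_j=(q+1)q^{j-1}$ elements, and
\begin{equation}\label{geometric}
\sum_{j\geq1}\frac1{N_j}=\frac q{q^2-1}.
\end{equation}
Call the fibers of $\bP^1(F_v)\to\bP^1(\cO/\pi^j)$ the {\it discs of level $j$}. For primitive $a,b\in\cO^2$, the valuation $\ord(a\wedge b)$ of their determinant is the number of levels at which they lie in the same disc.

Choose primitive vectors $a_1,\dots,a_D\in\cO^2$ such that each disc of level $j$ contains at most $\lceil D/N_j\rceil$ of them. This is done by distributing them as evenly as possible among the discs of level $1$, then among the subdiscs of each disc, and so on. Let $k\geq1$ be minimal with $N_k\geq D$. Then $k=O(\log D)$, and the $a_i$ lie in distinct discs of level $k$. For each $i$ we get
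\begin{equation}\label{spread}
\ord(a_l\wedge a_i)\leq k-1\quad(l\neq i),\qquad
\sum_{l\neq i}\ord(a_l\wedge a_i)\leq\sum_{j\geq1}\frac D{N_j}=\frac{Dq}{q^2-1}.
\end{equation}
Set
$$s=k+1+\Big\lceil\frac{Dq}{q^2-1}\Big\rceil,\qquad t_v(u)=\pi^{-s}\prod_{l=1}^D(a_l\wedge u).$$

Fix $i$, choose $b_i\in\cO^2$ with $a_i\wedge b_i=1$, and put $c_i=\pi^k\prod_{l\neq i}(a_l\wedge a_i)$. By the first inequality in \eqref{spread},
$$c_i^{-1}\pi^s\,t_v(a_i+\pi^kzb_i)\in z+\pi\cO[z].$$
By the second, $\ord c_i\leq s-1$. Since $f-t_v$ has coefficients in $\cO$, it follows that
$$c_i^{-1}\pi^s f(a_i+\pi^kzb_i)\in z+\pi\cO[z].$$
By Hensel's lemma this polynomial has a root in $\cO$. So $f$ is nonzero and has a zero in each of $D$ disjoint discs of $\bP^1(F_v)$, which gives 1). Finally $M_v(f)=\|f\|_v=|\pi|_v^{-s}$, which gives 2).
\end{proof}

\subsection{Binary forms: the global situation}
We use strong approximation in the following form (\cite{Cas}, Sections 14 and 15). For each number field $L$ there is a constant $C_L$ with this property. Let $r_w\in|L_w^\times|_w$ be given for all places $w$, with $r_w=1$ for almost all $w$ and $\sum_wn_w\log r_w\geq C_L$. Then for every adele $(z_w)$ there is $z\in L$ such that
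\begin{equation}\label{strong}
|z-z_w|_w\leq r_w\quad\text{for all }w.
\end{equation}
Indeed, the adele ring equals $L+B$ for a fixed adelic box $B$. Minkowski's theorem gives $a\in L^\times$ such that $aB$ lies in the box with radii $r_w$, and the adele ring also equals $L+aB$.

\begin{lemma}\label{global}
Let $\dim E=2$ and $\lambda>\lambda_2(E,\Qb)$. The following holds for all large $D$. Given $t_v\in\Sym^DE_v$ for all $v$, almost all zero, there is $f\in\Sym^DE$ with
$$\|f-t_v\|_v\leq1\ \ (v\text{ finite}),\qquad\|f-t_v\|_v\leq e^{\lambda D}\ \ (v\text{ archimedean}).$$
\end{lemma}

\begin{proof}
Choose $\lambda'<\lambda$, a finite extension $L/F$, and a basis $x,y$ of $E\otimes L$ with $h_E(x),h_E(y)\leq\lambda'$. These choices do not depend on $D$. Let $m=[L:F]$. For $0\leq i\leq D$ and a place $w$ of $L$, put $\mu_{i,w}=\|x\|_w^i\|y\|_w^{D-i}$. Then
$$\|x^iy^{D-i}\|_w\leq\mu_{i,w},\qquad\sum_wn_w\log\mu_{i,w}\leq\lambda'D.$$
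Define
$$r_{i,w}=\frac1{\mu_{i,w}}\ \ (w\text{ finite}),\qquad r_{i,w}=\frac{e^{\lambda D}}{m(D+1)\mu_{i,w}}\ \ (w\text{ archimedean}).$$
These numbers lie in $|L_w^\times|_w$. For $D$ large and every $i$,
$$\sum_wn_w\log r_{i,w}\geq(\lambda-\lambda')D-\log(m(D+1))\geq C_L.$$

For $w\mid v$ expand $t_v/m$ in the basis $(x^iy^{D-i})$, and apply \eqref{strong} to each of the $D+1$ coordinates. We obtain $g\in\Sym^D(E\otimes L)$ with
$$\|g-t_v/m\|_w\leq1\ \ (w\text{ finite}),\qquad\|g-t_v/m\|_w\leq e^{\lambda D}/m\ \ (w\text{ archimedean}).$$
Let $f=\Tr_{L/F}(g)\in\Sym^DE$. Then
$$f-t_v=\sum_{w\mid v}\Tr_{L_w/F_v}(g-t_v/m).$$
The frame at $v$ is defined over $F_v$, so conjugation over $F_v$ preserves the norm. The right hand side is therefore a sum of $m$ terms, each satisfying the bound just obtained. The triangle inequality, which is ultrametric for $v$ finite, concludes the proof.
\end{proof}

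\subsection{The case $n=2$}

\begin{proof}[Proof of Proposition \ref{plane}]
We may assume $\Sigma\neq\emptyset$. Write $\kappa=\kappa(\Sigma)$, fix $\lambda>\lambda_2(E,\Qb)$, and let $D$ be large. Apply Lemma \ref{global} with the following targets:
\begin{itemize}
\item for finite $v\in\Sigma$, the form $t_v$ of Lemma \ref{local};
\item for real $v\in\Sigma$, the form $e^{\lambda D}t_v$, with $t_v$ as in Lemma \ref{local};
\item for $v\notin\Sigma$, the zero form.
\end{itemize}
Let $f\in\Sym^DE$ be the resulting form. Lemma \ref{local} applies to $f$ at the finite places of $\Sigma$, and to $e^{-\lambda D}f$ at the real ones. Hence $f\neq0$, its zeros are simple, and every place of $\Sigma$ splits completely in its splitting field. So
$$f=x_1\cdots x_D$$
with pairwise non-proportional $x_i\in E\otimes F^\Sigma$. Using Lemma \ref{local} for $v\in\Sigma$ and \eqref{mahler} for $v\notin\Sigma$, we get from \eqref{sumheights} that
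$$\sum_{i=1}^Dh_E(x_i)\leq(\lambda+\kappa)D+O(\log D).$$
At most one of the $x_i$ has height less than $\lambda_2(E,F^\Sigma)$, and $h_E$ is bounded below. So the left hand side is at least $(D-1)\lambda_2(E,F^\Sigma)-O(1)$. Divide by $D$, let $D\to\infty$, and then let $\lambda$ decrease to $\lambda_2(E,\Qb)$.
\end{proof}

\begin{corollary}\label{hermite2}
If $\dim E=2$, then $\lambda_1(E,F^\Sigma)\leq\frac12h(E)+\kappa(\Sigma)+\frac14$.
\end{corollary}

\begin{proof}
By Proposition \ref{absolute} in the Appendix, $\lambda_1(E,\Qb)\leq\frac12h(E)+\frac14$. If the two minima over $\Qb$ are equal, we conclude by Proposition \ref{plane}. Otherwise exactly one line of $E\otimes\Qb$ has height less than $\lambda_2(E,\Qb)$, and its height is $\lambda_1(E,\Qb)$. That line is Galois stable, hence defined over $F$, and the inequality follows again.
\end{proof}

\subsection{The case of arbitrary $n$}
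We pass to higher dimension by the classical reduction arguments of Hermite and Minkowski; cf. \cite{RT2,GR} for their use with heights.

\begin{lemma}\label{reduction}
Let $K\subset\Qb$ be a field and let $\beta\in\bR$. Assume $\lambda_1(E,K)\leq\frac12h(E)+\beta$ for all $2$-dimensional adelic spaces over number fields contained in $K$. Then $c(n,K)\leq n(n-1)\beta$ for all $n$.
\end{lemma}

\begin{proof}
Let $E$ have dimension $n$ and write $\lambda_i=\lambda_i(E,K)$. We enlarge the ground field inside $K$ whenever necessary. We first show, by induction on $n$, that
\begin{equation}\label{hermiten}
\lambda_1\leq\frac{h(E)}n+(n-1)\beta.
\end{equation}
This holds for $n\leq2$, so let $n\geq3$ and $\epsilon>0$. Choose a line $V\subset E$ with $h(V)\leq\lambda_1+\epsilon$. By induction applied to $E/V$, there is a plane $P\supset V$ with
$$h(P/V)\leq\frac{h(E)-h(V)}{n-1}+(n-2)\beta+\epsilon.$$
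The hypothesis applied to $P$ gives
$$2\lambda_1\leq h(V)+h(P/V)+2\beta\leq\frac{n-2}{n-1}\,\lambda_1+\frac{h(E)}{n-1}+n\beta+2\epsilon.$$
Rearranging and letting $\epsilon\to0$ yields \eqref{hermiten}.

Next let $W_i$ be the span of the vectors of $E\otimes K$ of height less than $\lambda_i$. The $W_i$ increase with $i$, and $\dim W_i\leq i-1$. So, by descending induction, there is a complete flag
$$0=V_0\subset V_1\subset\dots\subset V_n=E\otimes K,\qquad W_i\subset V_{i-1}.$$
We may assume the flag is defined over the ground field. At each archimedean place choose an orthonormal frame $e_1,\dots,e_n$ adapted to it. Let $E'$ be obtained from $E$ by replacing each of these frames by $\exp(\lambda_1)e_1,\dots,\exp(\lambda_n)e_n$. Then
$$h(E')=h(E)-\sum_{i=1}^n\lambda_i.$$
If $x\in V_i\setminus V_{i-1}$, then $h_{E'}(x)\geq h_E(x)-\lambda_i\geq0$. Thus $\lambda_1(E',K)\geq0$. Now \eqref{hermiten} for $E'$ gives $\sum_i\lambda_i\leq h(E)+n(n-1)\beta$.
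\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{hermite2} and Remark \ref{enlarge}, Lemma \ref{reduction} applies to $K=F^\Sigma$ with $\beta=\kappa(\Sigma)+\frac14$.
\end{proof}

\subsection{The lower bound}
For $\dim E=2$ write $\tilde h_E(x)=h_E(x)-\frac12h(E)$. The next lemma is a version, for adelic spaces, of the energy estimates of Bombieri--Zannier \cite{BZ}, Fili--Petsche \cite{FP}, and Fili--Petsche--Pritsker \cite{FPP}. The local constants $\kappa_v$ already occur in the last two papers.

\begin{lemma}\label{energy}
If $\dim E=2$ and $t<\frac12\kappa(\Sigma)$, then only finitely many lines of $E\otimes F^\Sigma$ satisfy $\tilde h_E\leq t$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_N$ span distinct such lines, defined over a number field $F\subset F'\subset F^\Sigma$. For a place $w$ of $F'$, let $I_w\geq0$ be the mean, over the pairs $i<j$, of
$$-\log\frac{|\det_w(x_i,x_j)|_w}{\|x_i\|_w\|x_j\|_w}.$$
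By the definition of the heights,
$$\sum_wn_wI_w=\frac2N\sum_i\tilde h_E(x_i)\leq2t<\kappa(\Sigma).$$
It suffices to show that $I_w\geq\kappa_v-o(1)$ as $N\to\infty$, where $v$ is the place of $F$ below $w$ and the error depends only on $N$ and $v$. Only the finitely many $v$ with $\kappa_v\neq0$ need to be considered.

Let $v\in\Sigma$ be finite, so that $F'_w=F_v$. By the Cauchy--Schwarz inequality, the proportion of pairs lying in a common disc of level $l$ is at least $(N/N_l-1)/(N-1)$, which tends to $1/N_l$. Summing over any fixed number of levels and using \eqref{geometric} gives the claim.

Let $v\in\Sigma$ be real. If the $i$th line has angle $\theta_i$ and $z_i=\exp(2\sqrt{-1}\,\theta_i)$, the fraction above equals $|z_i-z_j|/2$. Hadamard's inequality for the Vandermonde determinant gives $\prod_{i<j}|z_i-z_j|\leq N^{N/2}$. Hence $I_w\geq\log2-(\log N)/(N-1)$.

Finally let $v\notin\Sigma$ be archimedean, and scale each $x_i=(a_i,b_i)$ to have norm $1$. The $N\times N$ matrix with entries $\binom{N-1}k^{1/2}a_i^kb_i^{N-1-k}$ has rows of norm $1$. Hadamard's inequality gives
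$$\prod_{i<j}|a_ib_j-a_jb_i|\leq\prod_{k=0}^{N-1}\binom{N-1}k^{-1/2}.$$
By Stirling's formula,
\begin{equation}\label{stirling}
\sum_{k=0}^D\log\binom Dk=\frac{D^2}2+O(D\log D).
\end{equation}
Hence $I_w\geq\frac12-o(1)$.
\end{proof}

We now remove the finitely many short lines by changing one frame. The principle that a scarcity of small points forces a large Hermite constant is due to Gaudron and R\'emond \cite{GR}.

\begin{proof}[Proof of Theorem \ref{lower}]
Put $K=F^\Sigma$ and $\kappa=\kappa(\Sigma)$. Let $\mu$ be the supremum of $\lambda_1(E,K)-\frac12h(E)$ over all $2$-dimensional spaces over number fields in $K$. We claim that $\mu\geq\kappa/2$.

Assume not. Choose $\eta>0$ with $\mu+4\eta<\kappa/2$, and choose $E$ with $\tilde h_E>\mu-\eta$ on all lines of $E\otimes K$. By Lemma \ref{energy} and Remark \ref{enlarge}, the lines with $\tilde h_E\leq\mu+4\eta$ are finite in number. Let $x_1,\dots,x_N$ span them. After enlarging $F$ inside $K$, we may assume that $E$ and all the $x_i$ are defined over $F$.

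Choose a finite place $v_0\notin\Sigma$ with $q_{v_0}\geq N$. Replace $F$ by a finite subextension of $F^{\Sigma\cup\{v_0\}}/F$ of large degree, and let $v$ be a place above $v_0$. Then $q_v=q_{v_0}$, and we can arrange that
$$n_v\log|\pi_v|_v^{-1}=\frac{\log q_v}{[F:\bQ]}\leq2\eta.$$
So there is an integer $k\geq1$ such that $\tau:=kn_v\log|\pi_v|_v^{-1}$ lies in $[4\eta,6\eta]$.

The projective line over the residue field has more than $N$ points. So there is an orthonormal frame $a,b$ at $v$ such that the reduction of $a$ lies on none of the reductions of our $N$ lines. Let $E'$ be obtained from $E$ by using the frame $a,\pi_v^kb$ at $v$. Then
$$h(E')=h(E)+\tau,\qquad h_{E'}(x_i)=h_E(x_i)+\tau,\qquad h_{E'}(x)\geq h_E(x)\ \text{ for all }x\neq 0.$$
It follows that $\tilde h_{E'}(x_i)>\mu-\eta+\tau/2\geq\mu+\eta$. On every other line of $E\otimes K$ we have $\tilde h_{E'}>\mu+4\eta-\tau/2\geq\mu+\eta$. This contradicts the definition of $\mu$ and proves the claim.

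Now take any $2$-dimensional $E$. Let $G$ be the direct sum of $\lfloor n/2\rfloor$ copies of $E$ and, if $n$ is odd, of a line of height $\lambda_1(E,K)$. Projection to a summand does not increase norms, so $\lambda_1(G,K)\geq\lambda_1(E,K)$. Therefore
$$c(n,K)\geq n\lambda_1(E,K)-h(G)=\lfloor n/2\rfloor\big(2\lambda_1(E,K)-h(E)\big).$$
Taking the supremum over $E$ gives $c(n,K)\geq2\lfloor n/2\rfloor\mu\geq\lfloor n/2\rfloor\kappa$.
\end{proof}

\subsection{The case of infinitely many places}

\begin{proof}[Proof of Theorem \ref{infinite}]
Call an adelic structure on $F^2$ {\it rational} if all its frames consist of vectors of $F^2$. As $F$ runs through all number fields there are countably many of these. List them as $(F_j,E_j)$, $j\geq0$. Put $\beta=\kappa(S_0)+\frac14+\epsilon$ and $K_0=\bQ$. We construct strictly increasing sequences of finite sets $S_j$ and of number fields $K_j\subset\bQ^{S_j}$, with $\kappa(S_j)<\kappa(S_0)+\epsilon$.

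Assume $S_j$ and $K_j$ are given. If $F_j\subset\bQ^{S_j}$, then Corollary \ref{hermite2} gives a nonzero $x_j\in E_j\otimes\bQ^{S_j}$ with
$$h_{E_j}(x_j)\leq\tfrac12h(E_j)+\beta.$$
Choose a number field $K_j\subsetneq K_{j+1}\subset\bQ^{S_j}$ which, in this case, contains $F_j$ and the coordinates of $x_j$. Infinitely many primes split completely in $K_{j+1}$. Choose such a prime $p\notin S_j$, so large that $S_{j+1}=S_j\cup\{p\}$ still satisfies $\kappa(S_{j+1})<\kappa(S_0)+\epsilon$.

Let $S=\bigcup_jS_j$. Then $\bQ^S$ contains every $K_j$, so it has infinite degree. If $F_j\subset\bQ^S$, then $F_j\subset\bQ^{S_j}$, so $x_j$ was chosen and lies in $E_j\otimes\bQ^S$. Thus
$$\lambda_1(E,\bQ^S)\leq\tfrac12h(E)+\beta$$
for all rational $E$ over number fields in $\bQ^S$.

The same inequality holds for every $2$-dimensional $E$ over such a field $F$. Indeed, after identifying $E$ with $F^2$, only finitely many frames differ from the standard one. Since $F$ is dense in each $F_v$, we can replace these by frames in $F^2$ while changing $h(E)$, and the function $h_E$ uniformly, by arbitrarily little. We conclude by Lemma \ref{reduction}.
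\end{proof}

\section{Appendix: The absolute Siegel lemma in dimension two}

The following result is known \cite{Zhang,GR}. We include a proof, by the symmetric power method of Roy and Thunder \cite{RT2}, in the normalization used above.

\begin{proposition}\label{absolute}
If $\dim E=2$, then $\lambda_1(E,\Qb)\leq\frac12h(E)+\frac14$.
\end{proposition}

\begin{proof}
We use Minkowski's theorem over $F$ (cf. \cite{BV,GR}): an adelic space $G$ of dimension $N\geq 2$ over $F$ contains a nonzero vector of height at most $h(G)/N+O(\log N)$, where the implied constant depends only on $F$.

Make $G=\Sym^DE$ into an adelic space as follows. If $e_1,e_2$ is the frame of $E$ at $v$, use the frame $(e_1^ie_2^{D-i})$ for $v$ finite and the frame $\big(\binom Di^{1/2}e_1^ie_2^{D-i}\big)$ for $v$ archimedean. Then
$$h(G)=\frac{D(D+1)}2\,h(E)-\frac12\sum_{i=0}^D\log\binom Di.$$
By \eqref{stirling} and Minkowski's theorem there is $0\neq f\in G$ with
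$$h_G(f)\leq D\Big(\frac12h(E)-\frac14\Big)+O(\log D).$$
By the Cauchy--Schwarz inequality, the supremum norms of Section 3 are bounded by the norms of $G$. So if $f=x_1\cdots x_D$ over $\Qb$, then \eqref{mahler} and \eqref{sumheights} give
$$D\,\lambda_1(E,\Qb)\leq\sum_{i=1}^Dh_E(x_i)\leq h_G(f)+\frac D2\leq D\Big(\frac12h(E)+\frac14\Big)+O(\log D).$$
Divide by $D$ and let $D\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} E. Bombieri, W. Gubler, {\it Heights in Diophantine Geometry}, Cambridge University Press, 2006.

\bibitem{BV} E. Bombieri, J. Vaaler, {\it On Siegel's lemma}, Invent. Math. 73 (1983), 11--32.

\bibitem{BZ} E. Bombieri, U. Zannier, {\it A note on heights in certain infinite extensions of $\bQ$}, Rend. Mat. Acc. Lincei (9) 12 (2001), 5--14.

\bibitem{Cas} J. W. S. Cassels, {\it Global fields}, in: Algebraic Number Theory (J. W. S. Cassels, A. Fr\"ohlich, eds.), Academic Press, 1967, 42--84.

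\bibitem{FP} P. Fili, C. Petsche, {\it Energy integrals over local fields and global height bounds}, Int. Math. Res. Not. (2015), 1278--1294.

\bibitem{FPP} P. Fili, C. Petsche, I. Pritsker, {\it Energy integrals and small points for the Arakelov height}, Arch. Math. 109 (2017), 441--454.

\bibitem{GR} \'E. Gaudron, G. R\'emond, {\it Corps de Siegel}, J. Reine Angew. Math. 726 (2017), 187--247.

\bibitem{Rob} R. M. Robinson, {\it Conjugate algebraic integers in real point sets}, Math. Z. 84 (1964), 415--427.

\bibitem{RT1} D. Roy, J. L. Thunder, {\it A note on Siegel's lemma over number fields}, Monatsh. Math. 120 (1995), 307--318.

\bibitem{RT2} D. Roy, J. L. Thunder, {\it An absolute Siegel's lemma}, J. Reine Angew. Math. 476 (1996), 1--26.

\bibitem{Rum} R. Rumely, {\it The Fekete--Szeg\H{o} theorem with splitting conditions, I and II}, Acta Arith. 93 (2000), 99--116, and 103 (2002), 347--410.

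\bibitem{Zhang} S. Zhang, {\it Positive line bundles on arithmetic varieties}, J. Amer. Math. Soc. 8 (1995), 187--221.

\end{thebibliography}

\end{document}
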